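# Invariant fat distributions on compact homogeneous manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution is fat if every non-zero covector annihilating it has a non-degenerate curvature form. In corank one this is a contact structure. We classify the homogeneous fat distributions of corank $k\ge 2$ on simply connected compact manifolds, assuming no transverse fibration, integrability condition or model for the symbol. Each of them is the horizontal distribution of a homogeneous fibration over a symmetric space, and $k\in\{2,3,4,5,7,8,9,11,15\}$. As consequences we classify, among simply connected compact homogeneous manifolds:

a) the CR manifolds of codimension $k\ge2$ all of whose Levi forms are non-degenerate;

b) the quaternionic contact manifolds.

## 1. Introduction

Let $\mathcal D\subset TM$ be a non-zero distribution of corank $k\geq 1$. If a 1-form $\theta$ vanishes on $\mathcal D$, then $d\theta|_{\mathcal D_x}$ depends only on $\theta_x$. The distribution is called *fat* if this 2-form is non-degenerate whenever $\theta_x\neq0$. The name comes from Weinstein's work on connections [14]. In sub-Riemannian geometry the same condition is called the strong bracket generating hypothesis, and it rules out singular curves ([13], [12]).

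We call $(M,\mathcal D)$ *homogeneous* if a Lie group acts transitively on $M$ and preserves $\mathcal D$. Our purpose is to find all homogeneous fat distributions on simply connected compact manifolds. By a theorem of D. Montgomery [11], a compact connected subgroup then acts transitively, so $M=G/L$ with $G$ and $L$ compact and connected.

For $k=1$ the answer is classical: $M$ is a circle bundle over a flag manifold ([8], [2]). For $k\ge2$ there are classifications under additional hypotheses.

- Boothby [7] and Wolf [16] treated holomorphic contact structures, which have real corank two.
- Boyer, Galicki and Mann [9] treated 3-Sasakian structures, which have corank three.
- Bérard-Bergery [4] treated the distributions orthogonal to the fibers of a homogeneous fibration $G/L\to G/K$ (see also [17]). This is the closest earlier result.

A fat distribution does not come with a fibration or with a preferred form of its symbol. As far as I know, the general problem has remained open even for $k=2$.

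The method is taken from the classification of compact homogeneous CR hypersurfaces by Alekseevsky and Spiro [3]. They encode a contact structure by one element $Z\in\mathfrak g$ and observe that $\mathfrak l$ contains the hyperplane $Z^\perp$ of a Cartan subalgebra. An invariant structure can therefore mix two root spaces only if the two roots are *congruent modulo $Z$*, and these coincidences can be examined in root systems of rank two.

For a fat distribution, the line $\mathbb RZ$ is replaced by a $k$-dimensional subspace $\mathfrak a\subset\mathfrak g$, described in §2. There is now no evident bound on the rank of $L$. In §3 we prove that some $Z\in\mathfrak a$ still has the hyperplane property. In §4 we use congruence modulo this element to show that $\mathfrak l+\mathfrak a$ is a subalgebra. Together with §5, this gives the main result.

**Theorem 1.1.** *Let $\mathcal D$ be an invariant fat distribution of corank $k\ge2$ on a simply connected homogeneous manifold $G/L$ of a compact connected Lie group. There is a unique closed connected subgroup $K\supset L$ such that $\mathcal D$ is complementary to the fibers of $G/L\to G/K$. The distribution is orthogonal to these fibers for every normal homogeneous metric, the base $G/K$ is a symmetric space, and the fiber is covered by $S^k$.*

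To state the list, let $\mathfrak g(\alpha)\cong\mathfrak{su}_2$ be the subalgebra associated with a root $\alpha$, and let $\mathfrak c(\alpha)$ be its centralizer. We call $(\mathfrak g,\alpha)$ a *special pair* if $\mathfrak g$ is simple of rank at least two, and either $\alpha$ is long or $\mathfrak g=\mathfrak g_2$. These pairs define the special contact manifolds of [3].

**Theorem 1.2.** *The simply connected compact manifolds with a homogeneous fat distribution of corank $k\geq2$ are exactly the simply connected manifolds $G/L$ in the following table, with the distribution defined by $\mathfrak k^\perp$.*

| n° | $k$ | $\mathfrak g$ | $\mathfrak k$ | $\mathfrak l$ |
|---|---|---|---|---|
| 1 | 2 | $(\mathfrak g,\alpha)$ special | $\mathfrak g(\alpha)+\mathfrak c(\alpha)$ | $\mathfrak u_1+\mathfrak c(\alpha)$ |
| 2 | 3 | $(\mathfrak g,\alpha)$ special | $\mathfrak g(\alpha)+\mathfrak c(\alpha)$ | $\mathfrak c(\alpha)$ |
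| 3 | 3 | $\mathfrak{su}_{n+2}$ | $\mathfrak s(\mathfrak u_2+\mathfrak u_n)$ | $\mathfrak l_{p,q}$ |
| 4 | 3 | $\mathfrak g'+\mathfrak g''$, with $(\mathfrak g',\alpha)$, $(\mathfrak g'',\beta)$ special | $\mathfrak g'(\alpha)+\mathfrak g''(\beta)+\mathfrak c'(\alpha)+\mathfrak c''(\beta)$ | $\Delta\mathfrak{su}_2+\mathfrak c'(\alpha)+\mathfrak c''(\beta)$ |
| 5 | 4 | $\mathfrak{sp}_{n+2}$ | $\mathfrak{sp}_2+\mathfrak{sp}_n$ | $\mathfrak{sp}_1+\mathfrak{sp}_1+\mathfrak{sp}_n$ |
| 6 | 5 | $\mathfrak{su}_{n+4}$ | $\mathfrak{su}_4+\mathfrak u_n$ | $\mathfrak{sp}_2+\mathfrak u_n$ |
| 7 | 7 | $\mathfrak{so}_{n+8}$ | $\mathfrak{so}_8+\mathfrak{so}_n$ | $\mathfrak{spin}_7+\mathfrak{so}_n$ |
| 8 | 8 | $\mathfrak f_4$ | $\mathfrak{so}_9$ | $\mathfrak{so}_8$ |
| 9 | 9 | $\mathfrak e_6$ | $\mathfrak{so}_{10}+\mathbb R$ | $\mathfrak{so}_9+\mathbb R$ |
| 10 | 11 | $\mathfrak e_7$ | $\mathfrak{so}_{12}+\mathfrak{sp}_1$ | $\mathfrak{so}_{11}+\mathfrak{sp}_1$ |
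| 11 | 15 | $\mathfrak e_8$ | $\mathfrak{so}_{16}$ | $\mathfrak{so}_{15}$ |

*Here $n\ge1$, the integers $p>q\ge1$ are coprime, and*
$$\mathfrak l_{p,q}=\{\operatorname{diag}(ix_1,ix_2,C)\in\mathfrak{su}_{n+2}\ :\ C\in\mathfrak u_n,\ px_1=qx_2\}.$$

Once the fibration is known to exist, its determination is the problem solved in [4]. We derive the table in §5 for completeness and claim no novelty for the examples. What is new is that there are no other homogeneous fat distributions.

Section 6 contains two applications. Call a CR structure $(\mathcal D,J)$ *strongly non-degenerate* if its Levi form is non-degenerate in every non-zero conormal direction, that is, if $\mathcal D$ is fat. Codimension one is the subject of [3].

**Theorem 1.3.** *The simply connected compact homogeneous strongly non-degenerate CR manifolds of codimension $k\ge2$ are the manifolds of the table for which $G/K$ is Hermitian symmetric, with $J$ lifted from an invariant complex structure on $G/K$. In particular $k\in\{2,3,5,7,9\}$.*

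A *quaternionic contact structure* [6] is a distribution of corank three which is locally the common kernel of forms $\theta_1,\theta_2,\theta_3$ with $d\theta_i|_{\mathcal D}=g(I_i\cdot,\cdot)$. Here $g$ is a positive definite metric on $\mathcal D$, and the $I_i$ are complex structures with $I_1I_2=I_3$. We impose no further condition in dimension seven.

**Theorem 1.4.** *The simply connected compact homogeneous quaternionic contact manifolds are the homogeneous 3-Sasakian manifolds (n° 2 with $\alpha$ long) and the manifolds n° 3.*

## 2. Basic facts about invariant fat distributions

### 2.1 Infinitesimal description

Let $G$ be compact and connected, and let $L$ be a closed connected subgroup. Fix an invariant inner product on $\mathfrak g$. An invariant distribution on $G/L$ corresponds to an orthogonal $\operatorname{Ad}_L$-invariant decomposition
$$\mathfrak g=\mathfrak l+\mathfrak a+\mathfrak m,\qquad \mathfrak m=\mathcal D_{eL},\quad k=\dim\mathfrak a. \tag{2.1}$$
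The annihilator of $\mathcal D_{eL}$ is identified with $\mathfrak a$. Up to sign, the 2-form associated with $Z\in\mathfrak a$ is
$$\omega_Z(X,Y)=\langle Z,[X,Y]\rangle=\langle A_ZX,Y\rangle,\qquad A_ZX=[Z,X]_{\mathfrak m}.$$

**Definition 2.1.** The decomposition (2.1) is *fat* if $A_Z$ is invertible on $\mathfrak m$ for each non-zero $Z\in\mathfrak a$. In this definition we allow $\mathfrak a=0$ or $\mathfrak m=0$.

We write $V^S$ for the fixed subspace of a group $S$, and $C_{\mathfrak g}(Z)$ for the centralizer of $Z$.

**Lemma 2.2.** *Let (2.1) be fat and let $0\ne Z\in\mathfrak a$.*

1. *An element of $\mathfrak l+\mathfrak m$ that commutes with $Z$ belongs to $\mathfrak l$. The projection to $\mathfrak a$ embeds $C_{\mathfrak g}(Z)/C_{\mathfrak l}(Z)$ into $\mathfrak a\cap[\mathfrak l,Z]^\perp$.*
2. *$\dim\mathfrak m$ is even. It is divisible by $4$ if $k\ge2$, and by $8$ if $k\ge4$.*
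3. *If $\mathfrak l+\mathfrak a$ is a subalgebra and $\mathfrak m\ne0$, then no two linearly independent elements of $\mathfrak a$ commute.*
4. *For any torus $S\subset L$, the decomposition $\mathfrak g^S/\mathfrak s=\mathfrak l^S/\mathfrak s+\mathfrak a^S+\mathfrak m^S$ is fat.*

*Proof.* (1) If $X\in\mathfrak l+\mathfrak m$ commutes with $Z$, then $[Z,X_{\mathfrak m}]=-[Z,X_{\mathfrak l}]\in\mathfrak a$. So $A_ZX_{\mathfrak m}=0$ and $X_{\mathfrak m}=0$. The second claim follows because $C_{\mathfrak g}(Z)\perp[\mathfrak g,Z]$.

(2) The skew operators $A_Z$ define $k$ pointwise independent vector fields on the unit sphere of $\mathfrak m$. The stated divisibilities are the first cases of the theorem on vector fields on spheres [1].

(3) In this case $A_Z=\operatorname{ad}_Z|_{\mathfrak m}$. Two commuting skew operators have a common eigenvector in $\mathfrak m^{\mathbb C}$ with imaginary eigenvalues. A non-trivial real combination of the operators kills it.

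(4) For $Z\in\mathfrak a^S$ the operator $A_Z$ commutes with $S$, so it is invertible on $\mathfrak m^S$. ∎

We call the decomposition in (4) the *reduction by $S$*. Its Lie algebra has rank $\operatorname{rk}G-\dim S$. It plays the role that fixed point sets play in the classification of positively curved homogeneous spaces (see [15]).

### 2.2 Notation

Given a torus in $L$, we denote by $\mathfrak g_\lambda=\mathfrak l_\lambda+\mathfrak a_\lambda+\mathfrak m_\lambda$ its weight spaces in the complexification of (2.1).

Given a Cartan subalgebra $\mathfrak h\subset\mathfrak g$, we regard the roots as elements of $\mathfrak h$. We write $E_\alpha$ for a root vector and
$$P_\alpha=\mathfrak g\cap(\mathbb CE_\alpha+\mathbb CE_{-\alpha})$$
for the *root plane*. Every element of $P_\alpha$ is conjugate, within $\mathfrak g(\alpha)=\mathbb R\alpha+P_\alpha$, to a multiple of $\alpha$.

## 3. The rank of the stability subgroup

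### 3.1 A lemma on adjoint orbits

**Lemma 3.1.** *Let $\mathfrak n$ be a compact Lie algebra of rank $r\geq2$, and let $\mathfrak n=\mathfrak p+\mathfrak q$ be an orthogonal decomposition into non-zero subspaces. Then some non-zero element of $\mathfrak p$ commutes with some non-zero element of $\mathfrak q$.*

*Proof.* Suppose not. In particular $\mathfrak n$ is not abelian.

On each adjoint orbit consider the function $f(X)=|X_{\mathfrak p}|^2$. A point $X$ is critical exactly when $[X,X_{\mathfrak p}]=[X_{\mathfrak q},X_{\mathfrak p}]=0$. By our assumption this means $X\in\mathfrak p\cup\mathfrak q$.

Since $r\ge2$, there is a non-zero singular element. Its orbit contains a critical point $Z$, and by symmetry we may assume $Z\in\mathfrak p$. As $C_{\mathfrak n}(Z)\cap\mathfrak q=0$, we have $\dim\mathfrak p\geq\dim C_{\mathfrak n}(Z)\ge r+2$. Thus
$$j:=\dim\mathfrak p-r\ge2 .$$

Let $O$ be the orbit of a regular element outside $\mathfrak p\cup\mathfrak q$. The critical set of $f$ on $O$ consists of the maximum set $O_+=O\cap\mathfrak p$ and the minimum set $O_-=O\cap\mathfrak q$, both non-empty. These intersections are transversal. Indeed, the normal space of $O$ at $X$ is $C_{\mathfrak n}(X)$, which meets $\mathfrak q$ trivially for $X\in\mathfrak p$ and meets $\mathfrak p$ trivially for $X\in\mathfrak q$. Hence
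$$\dim O_+=j,\qquad \dim O\ge\operatorname{codim}_O O_-=j+r\geq j+2 .$$

A cycle of dimension at most $j+1$, or a path joining two points of $O_+$, can therefore be moved off $O_-$. The gradient flow of $f$ then carries it into a tubular neighborhood of $O_+$. So $O_+$ is connected, and the real Betti numbers satisfy
$$b_j(O)\le b_j(O_+)\le1,\qquad b_{j+1}(O)\le b_{j+1}(O_+)=0. \tag{3.1}$$

On the other hand, $O$ is a full flag manifold of dimension at least $4$, so $b_2(O)\geq2$. It is Kähler, and the hard Lefschetz theorem gives $b_i(O)\geq2$ for all even $i$ with $2\le i\le\dim O-2$. If $j$ is even, this contradicts the first inequality in (3.1). If $j$ is odd, then $b_{j+1}(O)>0$, which contradicts the second. ∎

### 3.2 A substitute for the contact element

**Proposition 3.2.** *Let (2.1) be fat, with $\mathfrak a\ne0$ and $\mathfrak m\neq0$. Then some non-zero $Z\in\mathfrak a$ is fixed by a torus $S\subset L$ of dimension $\operatorname{rk}G-1$.*

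*Proof.* Choose a torus $S\subset L$ of maximal dimension, possibly trivial, with $\mathfrak a^S\neq0$. Put $\mathfrak n=\mathfrak g^S\cap\mathfrak s^\perp$. Its rank $r=\operatorname{rk}G-\dim S$ is positive. Suppose that $r\ge2$.

Let $X\in\mathfrak n$ be orthogonal to $\mathfrak a^S$ and commute with a non-zero $Z\in\mathfrak a^S$. Then $X\in\mathfrak l$ by Lemma 2.2 (1). The closure of $S\cdot\exp(\mathbb RX)$ is a torus of $L$ fixing $Z$, so $X=0$ by maximality. Lemma 3.1 now gives $\mathfrak a^S=\mathfrak n$. Hence $\mathfrak m^S=0$, and $\mathfrak a^S$ contains an abelian subalgebra $\mathfrak b$ of dimension two.

Let $\lambda\ne0$ be an $S$-weight of $\mathfrak m$ of maximal length. If $0\ne E\in\mathfrak a_\lambda$, put $Z=E+\bar E$. Then
$$[Z,\mathfrak m_\lambda]\subset\mathfrak g_0+\mathfrak g_{2\lambda}.$$
Neither $0$ nor $2\lambda$ is a weight of $\mathfrak m$, so $A_Z\mathfrak m_\lambda=0$, contrary to fatness. Thus $\mathfrak a_\lambda=0$ and $\mathfrak g_\lambda=\mathfrak l_\lambda+\mathfrak m_\lambda$.

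The algebra $\mathfrak b$ preserves $\mathfrak g_\lambda$, and $[\mathfrak b,\mathfrak l_\lambda]\subset\mathfrak a_\lambda=0$. It therefore preserves the Hermitian complement $\mathfrak m_\lambda$ of $\mathfrak l_\lambda$. A common eigenvector of $\mathfrak b$ in $\mathfrak m_\lambda$ is killed by a non-zero element of $\mathfrak b$. This again contradicts fatness, so $r=1$. ∎

From now on $T$ is a maximal torus of $L$ containing $S$, with Lie algebra $\mathfrak t$, and weights are $T$-weights. There are two possibilities.

**(I)** $\operatorname{rk}L=\operatorname{rk}G$. Then $\mathfrak h=\mathfrak t$ is a Cartan subalgebra of $\mathfrak g$, and $\mathfrak a$ and $\mathfrak m$ are sums of root planes.

**(II)** $\operatorname{rk}L=\operatorname{rk}G-1$, and there is $0\neq Z\in\mathfrak a^T$. Then $\mathfrak h=\mathfrak t+\mathbb RZ$ is a Cartan subalgebra. As in [3], two roots have the same weight exactly when they are *congruent*, meaning that their difference lies in $\mathbb RZ$. The algebra $\mathfrak a^T+\mathfrak m^T$ has rank one, so it is $\mathbb R$ or $\mathfrak{su}_2$. Since $\dim\mathfrak m^T$ is even, $\mathfrak a^T$ is a line or this $\mathfrak{su}_2$, and $k$ is odd.

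## 4. Existence of the fibration

### 4.1 Groups of rank two

**Lemma 4.1.** *Let (2.1) be fat and of type (II), with $\operatorname{rk}G=2$ and $\mathfrak m\ne0$. Suppose that $\mathfrak a$ has a non-zero weight. Then $\mathfrak g=\mathfrak{su}_3$ and $\mathfrak l+\mathfrak a=\mathfrak h+P_\alpha$, where $\alpha$ is congruent to no other root.*

*Proof.* Here $\dim\mathfrak l\in\{1,3\}$, $\dim\mathfrak g\in\{2,4,6,8,10,14\}$, and $k\ge3$ is odd. By Lemma 2.2 (2), the triple $(\mathfrak g,\dim\mathfrak l,k)$ is one of
$$(\mathfrak{sp}_2,3,3),\quad(\mathfrak g_2,3,3),\quad(\mathfrak{su}_3,1,3),\quad(\mathfrak g_2,1,5).$$

**Case (A): $\dim\mathfrak l=3$.** The subalgebra $\mathfrak l$ is not principal, because the complement of a principal $\mathfrak{su}_2$ in $\mathfrak{sp}_2$ or $\mathfrak g_2$ is irreducible. The weighted Dynkin diagram of any other $\mathfrak{su}_2$ in these two algebras contains a zero. So $\mathfrak t$ is orthogonal to a root, and $Z$ is proportional to that root.

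In $B_2$ and $G_2$ each root is orthogonal to another root. Hence $\dim C_{\mathfrak g}(Z)=4$. But $\mathfrak a$ is the adjoint module of $\mathfrak l$, so Lemma 2.2 (1) gives $\dim C_{\mathfrak g}(Z)\le2$. This case is impossible.

**Case (B): $\mathfrak g=\mathfrak{su}_3$.** We have $\mathfrak a=\mathbb RZ+P$, where $T$ rotates the plane $P$. Take $|Z|=1$, and restrict the invariant cubic $p(Y)=i\operatorname{tr}Y^3$ to the unit sphere of $\mathfrak a$.

At a critical point $Y$, the element $\nabla p(Y)-cY$ lies in $\mathfrak l+\mathfrak m$ for some $c\in\mathbb R$, and it commutes with $Y$. By Lemma 2.2 (1) it lies in $C_{\mathfrak l}(Y)$. If $Y\ne\pm Z$, then $C_{\mathfrak l}(Y)=0$ and $\nabla p(Y)=cY$. This means that $Y$ has a double eigenvalue, so $\dim C_{\mathfrak g}(Y)=4>k$, contrary to Lemma 2.2 (1).

Thus $\pm Z$ are the only critical points. Since $p$ is odd, $p(Z)\ne0$, and so $Z$ is not proportional to a root.

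If no two roots are congruent, $P$ is a root plane and we are done. Otherwise $Z$ is proportional to a difference of roots, so we may take it proportional to $i\operatorname{diag}(1,1,-2)$. Then $\alpha=\varepsilon_1-\varepsilon_2$ is congruent to no other root, and $P_\alpha$ lies in $\mathfrak a$ or in $\mathfrak m$. It commutes with $Z$, so $P_\alpha=P$.

**Case (C): $\mathfrak g=\mathfrak g_2$, $\mathfrak l=\mathfrak t$, $k=5$.** If $\alpha\perp\beta$ are roots, then $[P_\alpha,P_\beta]=0$. Parts (1) and (3) of Lemma 2.2 give, respectively:

(a) if $P_\alpha\subset\mathfrak a$, then the weight of $\beta$ occurs in $\mathfrak a$;

(b) $\mathfrak a\neq\mathbb RZ+P_\alpha+P_\beta$.

A difference of two distinct roots of $G_2$ is proportional to a root unless the two form an angle of $150^\circ$, in which case they are a system of simple roots. This leaves three subcases.

i) *No two roots are congruent.* Then $\mathfrak a$ is the sum of $\mathbb RZ$ and two root planes. By (a) the two roots are orthogonal, contrary to (b).

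ii) *$Z$ is proportional to a root $\alpha$.* A root $\beta\perp\alpha$ is congruent to no other root, and $P_\beta$ commutes with $Z$. Hence $P_\beta\subset\mathfrak a$. The algebra $\mathfrak a^T+\mathfrak m^T=\mathfrak g(\alpha)$ commutes with $P_\beta$, so $\mathfrak m^T=0$ and $P_\alpha\subset\mathfrak a$. This contradicts (b).

iii) *$Z=\alpha_1-\alpha_2$ for simple roots $\alpha_1,\alpha_2$.* Normalize $|\alpha_1|^2=2$, $|\alpha_2|^2=6$. The weight of a root is then its height:

| root $\gamma$ | $\alpha_1$ | $\alpha_2$ | $\gamma_2=\alpha_1+\alpha_2$ | $\gamma_3=2\alpha_1+\alpha_2$ | $\gamma_4=3\alpha_1+\alpha_2$ | $\gamma_5=3\alpha_1+2\alpha_2$ |
|---|---|---|---|---|---|---|
| weight | 1 | 1 | 2 | 3 | 4 | 5 |
| $\langle\gamma,Z\rangle$ | 5 | −9 | −4 | 1 | 6 | −3 |

The orthogonal pairs are $(\alpha_1,\gamma_5)$, $(\alpha_2,\gamma_3)$ and $(\gamma_2,\gamma_4)$. The space $\mathfrak a$ has two positive weights, counted with multiplicity. By (a) and (b) they are $1$ and $c$, where $c=3$ or $c=5$. In particular $P_{\gamma_c}\subset\mathfrak a$.

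Fix a residue class modulo $c$, and let $V$ be the sum of the spaces $\mathfrak m_j$ with $j$ in this class. For $0\ne Y\in\mathbb RZ+P_{\gamma_c}$, the Hermitian operator $iA_Y$ preserves $V$ and is invertible. Since $Z$ can be joined to $-Z$ through such elements, $iA_Z|_V$ has equally many positive and negative eigenvalues.

For $c=5$, take $V=\mathfrak m_2+\mathfrak m_{-3}$. The values of $\langle\gamma,Z\rangle$ are $-4$ and $-1$, which have the same sign. For $c=3$, take the four-dimensional space $V=\mathfrak m_1+\mathfrak m_4+\mathfrak m_{-2}+\mathfrak m_{-5}$. Its last three summands have the values $6$, $4$ and $3$, which again have the same sign. Both cases are impossible. ∎

### 4.2 Groups of arbitrary rank

**Theorem 4.2.** *Let (2.1) be fat, with $k\ge2$ and $\mathfrak m\neq0$. Then $\mathfrak k=\mathfrak l+\mathfrak a$ is a subalgebra of maximal rank, and $\mathfrak a$ and $\mathfrak m$ have no common weight.*

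*Proof.* If $\mathfrak a$ has no non-zero weight, we are in type (II) with $\mathfrak a=\mathfrak a^T\cong\mathfrak{su}_2$ and $\mathfrak m^T=0$, and the claim is clear. Assume from now on that $\mathfrak a$ has a non-zero weight. We first establish three facts:

(a) $\mathfrak a$ and $\mathfrak m$ have no common weight;

(b) $[\mathfrak a_\lambda,\mathfrak a_\mu]\subset\mathfrak k^{\mathbb C}$ if $\lambda,\mu$ are linearly dependent;

(c) $\mathfrak h\subset\mathfrak k$, and $\mathfrak m$ is a sum of root planes.

They are immediate in type (I). In type (II), let $\lambda$ be any non-zero weight of $\mathfrak a$, and reduce by the subtorus $S_\lambda\subset T$ with Lie algebra $\ker\lambda$. The reduction has rank two. Either $\mathfrak m^{S_\lambda}=0$ or Lemma 4.1 applies. In both cases $\mathfrak k^{S_\lambda}$ is a subalgebra containing $\mathfrak g^T$, and neither $0$ nor $\lambda$ is a weight of $\mathfrak m$. This proves (a) and (b). By (b), $\operatorname{ad}_Z$ preserves $\mathfrak k$. So $\mathfrak h$ preserves $\mathfrak m$, which proves (c).

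Suppose now that $[\mathfrak a_\lambda,\mathfrak a_\mu]\not\subset\mathfrak k^{\mathbb C}$. By (b), the weights $\lambda,\mu$ are independent. Their sum is a weight of $\mathfrak m$, so by (a) it is not a weight of $\mathfrak a$.

We claim that $\lambda$ is not a root of $\mathfrak l$. If it were, we could apply the representation theory of the corresponding $\mathfrak{su}_2\subset\mathfrak l$. Since $\mu$ is a weight of $\mathfrak a$ and $\mu+\lambda$ is not, we would have $\langle\mu,\lambda\rangle\ge0$. Then $\langle\lambda+\mu,\lambda\rangle>0$, and $\mu$ would be a weight of $\mathfrak m$, contrary to (a). In the same way $\mu$ is not a root of $\mathfrak l$. Therefore $\mathfrak a_\lambda=\mathfrak g_\lambda$ and $\mathfrak a_\mu=\mathfrak g_\mu$ are sums of root spaces.

By (c), there are roots $\alpha,\beta$ with
$$P_\alpha\subset\mathfrak a,\qquad P_\beta\subset\mathfrak a,\qquad P_{\alpha+\beta}\subset\mathfrak m .$$
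For $0\ne Y\in P_\alpha$, the vector $[Y,E_{\alpha+\beta}]$ must have a non-zero component in $\mathfrak m^{\mathbb C}$. As $E_\beta\in\mathfrak a^{\mathbb C}$, it follows that $2\alpha+\beta$ is a root and $P_{2\alpha+\beta}\subset\mathfrak m$. But neither $2\alpha$ nor $2(\alpha+\beta)$ is a root. So $[P_\beta,P_{2\alpha+\beta}]=0$, which contradicts fatness. ∎

## 5. Classification of homogeneous fat distributions

Let $M=G/L$ be simply connected and let $k\ge2$. The semisimple part of $G$ is transitive. We may therefore assume that $G$ is semisimple and almost effective, and that no proper connected normal subgroup is transitive.

By Theorem 4.2, $\mathfrak m$ is a $\mathfrak k$-module, and fatness becomes the condition
$$\text{every non-zero element of }\mathfrak a\text{ acts injectively on }\mathfrak m. \tag{5.1}$$

### 5.1 The typical fiber

Write $\mathfrak k=\mathfrak k_0\oplus\mathfrak k_1$, where $\mathfrak k_0$ is the largest ideal of $\mathfrak k$ contained in $\mathfrak l$, and put $\mathfrak l_1=\mathfrak l\cap\mathfrak k_1$. By Lemma 2.2 (3), the normal homogeneous metric of $K/L$ has positive sectional curvature. By the classification of Berger [5], as completed by Wilking (see [15]), the pair $(\mathfrak k_1,\mathfrak l_1)$ belongs to one of the following groups:

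1. $(\mathfrak{so}_{k+1},\mathfrak{so}_k)$, $(\mathfrak{so}_7,\mathfrak g_2)$, $(\mathfrak{su}_2,0)$, $(\mathfrak u_2,\mathfrak u_1)$;
2. for $j\ge2$: $(\mathfrak{su}_{j+1},\mathfrak u_j)$, $(\mathfrak{su}_{j+1},\mathfrak{su}_j)$, $(\mathfrak u_{j+1},\mathfrak u_j)$, $(\mathfrak{sp}_{j+1},\mathfrak{sp}_j+\mathfrak{sp}_1)$, $(\mathfrak{sp}_{j+1}+\mathfrak{sp}_1,\mathfrak{sp}_j+\mathfrak{sp}_1)$; also $(\mathfrak f_4,\mathfrak{so}_9)$, $(\mathfrak{su}_5,\mathfrak{sp}_2+\mathbb R)$, $(\mathfrak{su}_3+\mathfrak{su}_2,\mathfrak u_2)$;
3. for $j\geq1$: $(\mathfrak{sp}_{j+1},\mathfrak{sp}_j)$, $(\mathfrak{sp}_{j+1},\mathfrak{sp}_j+\mathbb R)$, $(\mathfrak{sp}_{j+1}+\mathbb R,\mathfrak{sp}_j+\mathbb R)$; also $\mathfrak{sp}_2$ with its principal $\mathfrak{su}_2$;
4. $(\mathfrak g_2,\mathfrak{su}_3)$, $(\mathfrak{so}_9,\mathfrak{spin}_7)$, $(\mathfrak{sp}_2+\mathfrak{sp}_1,\mathfrak{sp}_1+\mathfrak{sp}_1)$.

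**Lemma 5.1.** *The pair $(\mathfrak k_1,\mathfrak l_1)$ belongs to the first group.*

*Proof.* We use the fact that the weights of an irreducible module of a simple Lie algebra include either zero or the Weyl orbit of a minuscule weight.

In group 2, $\mathfrak a$ contains a root plane $P_\alpha$ of a regular subalgebra $\mathfrak{su}_3\subset\mathfrak k_1$. In group 3, it contains a long root plane $P_\alpha$ of a regular subalgebra $\mathfrak{sp}_2\subset\mathfrak k_1$. Every non-zero module of this subalgebra has a weight orthogonal to $\alpha$, so (5.1) fails.

We turn to group 4. Every non-zero $\mathfrak g_2$-module has the weight zero. For $(\mathfrak{so}_9,\mathfrak{spin}_7)$, the space $\mathfrak a$ contains the complement of $\mathfrak{spin}_7$ in $\mathfrak{so}_8$, and hence a conjugate of $\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4$. Every non-zero $\mathfrak{so}_9$-module has one of the weights $0$ and $\frac12(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)$, which vanish on this element.

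For the last pair, there is a constant $c>0$ such that $\mathfrak a$ contains
$$(Y,-cxi),\qquad Y=\begin{pmatrix}xi&y\\-y&0\end{pmatrix},\qquad x,y\in\mathbb R .$$
The eigenvalues of $Y$ on $\mathbb C^4$ are the numbers $\pm is$ with $s^2-xs-y^2=0$. For $x=1$, a suitable $y$ produces any prescribed value of $|s|$.

Let $V\otimes U$ be an irreducible summand of $\mathfrak m^{\mathbb C}$. If $V$ has the weight zero, take $x=0$, $y=1$. Otherwise $V$ has all the weights of $\mathbb C^4$. Then take $x=1$, with $|s|=0$ if $\dim U$ is odd and $|s|=c$ if $\dim U$ is even. Each time the resulting element has a kernel on $V\otimes U$. ∎

A simple ideal of $\mathfrak g$ that contains no simple ideal of $\mathfrak k_1$ commutes with a non-zero element of $\mathfrak a$. Since $\mathfrak m$ is a sum of root planes, (5.1) shows that this ideal lies in $\mathfrak k$, and hence in $\mathfrak k_0\subset\mathfrak l$. This contradicts almost effectiveness. Thus $\mathfrak g$ is simple, except possibly when $\mathfrak k_1=\mathfrak{so}_4$.

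### 5.2 Case when $k\le3$

**Case 1: $\mathfrak k_1=\mathfrak{su}_2$ or $\mathfrak u_2$.** Here $[\mathfrak k_1,\mathfrak k_1]=\mathfrak g(\alpha)$ is an ideal of $\mathfrak k$, and $P_\alpha\subset\mathfrak a$. By (5.1), each root $\beta\perp\alpha$ is a root of $\mathfrak k$, so $\alpha\pm\beta$ is not a root. As observed in [3, §3.2.2], this happens only if $\alpha$ is long or $\mathfrak g=\mathfrak g_2$. Therefore $(\mathfrak g,\alpha)$ is special and $\mathfrak k=\mathfrak g(\alpha)+\mathfrak c(\alpha)$.

Conversely, for a special pair the coroot $H_\alpha$ has odd eigenvalues on $\mathfrak k^\perp$ and even eigenvalues on $\mathfrak k$. So $(\mathfrak g,\mathfrak k)$ is symmetric, and every non-zero element of $\mathfrak g(\alpha)$ is injective on $\mathfrak k^\perp$. The two pairs with $\mathfrak k_1=\mathfrak{su}_2$ give n° 1 and n° 2.

If $\mathfrak k_1=\mathfrak u_2$, then $\mathfrak k$ has a center, which forces $\mathfrak g=\mathfrak{su}_{n+2}$. Since $L$ is closed, $\mathfrak l=\mathfrak l_{p,q}$ for some coprime integers $p,q$. The space $\mathfrak a$ acts on $\mathfrak m=\mathbb C^2\otimes\mathbb C^n$ through the matrices
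$$i\begin{pmatrix}px&y\\ \bar y&-qx\end{pmatrix},\qquad x\in\mathbb R,\ y\in\mathbb C. \tag{5.2}$$
Condition (5.1) says that $pq>0$. The case $p=q$ is n° 2, and the others give n° 3.

**Case 2: $\mathfrak k_1=\mathfrak g(\alpha)+\mathfrak g(\beta)$, with $\mathfrak l_1$ diagonal.** For a suitable choice of signs, $\alpha-\beta\in\mathfrak a$. This element is conjugate in $K$ to $\alpha+\beta$. By (5.1), a root orthogonal to $\alpha-\beta$ or to $\alpha+\beta$ is a root of $\mathfrak k$. Since $\mathfrak g(\alpha)$ and $\mathfrak g(\beta)$ are ideals of $\mathfrak k$, we obtain for every root $\gamma$:
$$|\langle\gamma,\alpha\rangle|=|\langle\gamma,\beta\rangle|\ \Longrightarrow\ \gamma\text{ is a root of }\mathfrak k\text{ orthogonal to }\alpha\text{ and }\beta. \tag{5.3}$$

Suppose that $\mathfrak g$ is simple. Then some root $\gamma$ is orthogonal to neither $\alpha$ nor $\beta$. If $|\alpha|=|\beta|$, both products in (5.3) equal $\frac12\max(|\gamma|^2,|\alpha|^2)$, a contradiction.

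So let $\alpha$ be long and $\beta$ short. Choose a long root $\delta$ with $\langle\delta,\beta\rangle>0$, so that $\langle\delta,\beta\rangle=\frac12|\delta|^2$. By (5.3), $\delta\perp\alpha$. This is impossible in $G_2$, so $\beta$ and $\delta$ span a subsystem $B_2$. The root $\delta-\beta$ is orthogonal to $\alpha$ and $\beta$, hence is a root of $\mathfrak k$. Then $\delta$ is a root of $\mathfrak k$ too, although $\mathfrak g(\beta)$ is an ideal of $\mathfrak k$. This is a contradiction.

Thus $\alpha$ and $\beta$ belong to different simple ideals $\mathfrak g'$ and $\mathfrak g''$. Neither ideal has rank one, since the other would then act transitively. The space $\mathfrak a$ projects isomorphically onto $\mathfrak g(\alpha)$ and onto $\mathfrak g(\beta)$. By the argument of Case 1, condition (5.1) holds exactly when both pairs are special and $\mathfrak k$ is as in n° 4. The pair $(\mathfrak g,\mathfrak k)$ is again symmetric.

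### 5.3 Case when $k\ge4$

Let $(\mathfrak k_1,\mathfrak l_1)=(\mathfrak{so}_{k+1},\mathfrak{so}_k)$. Each element of $\mathfrak a$ is conjugate to a multiple of $\varepsilon_1$. An irreducible module whose weights have integer coordinates has the weight $0$ or $\varepsilon_2$. In a spinorial module all coordinates are half-odd integers. So (5.1) holds exactly when all summands of $\mathfrak m^{\mathbb C}$ are spinorial.

In that case $-1\in Spin_{k+1}$ acts as the identity on $\mathfrak k$ and as $-1$ on $\mathfrak m$. Hence $(\mathfrak g,\mathfrak k)$ is an inner symmetric pair. In Cartan's list [10], the inner pairs in which an ideal $\mathfrak{so}_{k+1}$, $k\ge4$, acts spinorially are those of n° 5–11. Here one uses $\mathfrak{sp}_2=\mathfrak{so}_5$, $\mathfrak{su}_4=\mathfrak{so}_6$, and triality for $\mathfrak{so}_8$.

For the pair $(\mathfrak{so}_7,\mathfrak g_2)$, condition (5.1) excludes the weight zero, so again all summands are spinorial. The pairs just listed contain no ideal $\mathfrak{so}_7$ acting in this way. This completes the proof of Theorem 1.2. ∎

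*Proof of Theorem 1.1.* Theorem 4.2 applies to the given group $G$. The subalgebra $\mathfrak k=\mathfrak l+\mathfrak a$ has maximal rank, so it generates a closed subgroup $K$.

Let $\mathfrak k'\supset\mathfrak l$ be another subalgebra complementary to $\mathfrak m$. Then $\mathfrak k'\cap\mathfrak l^\perp$ is the graph of a $T$-equivariant map $\mathfrak a\to\mathfrak m$. This map is zero because there are no common weights. So $K$ is unique, and in particular it does not depend on the invariant inner product.

By uniqueness, the fibration does not change when $G$ is replaced by a transitive subgroup. The statements about the base and the fiber therefore follow from §§5.1–5.3. ∎

## 6. CR structures and quaternionic contact structures

### 6.1 Strongly non-degenerate CR structures

*Proof of Theorem 1.3.* We may assume that $G/L$ is in the table and that $G$ preserves $J$. The $i$-eigenspace $N\subset\mathfrak m^{\mathbb C}$ of $J$ is $L$-invariant, and $\mathfrak m^{\mathbb C}=N\oplus\bar N$. Since $[\mathfrak m,\mathfrak m]\subset\mathfrak k$, integrability means that
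$$\omega_Z(N,N)=0\quad\text{for all }Z\in\mathfrak a. \tag{6.1}$$
If $J$ is lifted from a Hermitian symmetric space, then $[N,N]=0$ and (6.1) holds. It remains to show that (6.1) forces $N$ to be $K$-invariant.

Outside n° 2, the $L$-module $\mathfrak m^{\mathbb C}$ is multiplicity free:

- in n° 1, 5 and 8, because $L$ has maximal rank;
- in n° 3, because the center of $L$ has four distinct weights on the four irreducible summands;
- in the other rows, because the irreducible $K$-summands remain irreducible and inequivalent under $L$.

Hence $N$ and $N^*\cong\bar N$ have no common summand, and the complexified inner product vanishes on $N$. So $N^\perp=N$, and (6.1) gives $[\mathfrak a,N]\subset N$.

In n° 2 we have $\mathfrak m^{\mathbb C}=E\otimes U$, where $E$ is an $L$-module. The $\mathfrak g(\alpha)$-module $U$ is $\mathbb C^2$ for $\alpha$ long and $S^3\mathbb C^2$ for $\alpha$ short. The form $\omega_Z$ is the product of a symplectic form on $E$ and a symmetric form $b_Z$ on $U$. For $U=\mathbb C^2$, the $b_Z$ span all symmetric forms. For $U=S^3\mathbb C^2$, their common zeros form the cone over the twisted cubic.

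If $\mathfrak g$ is not of type $A$, then $E$ is irreducible (see [3, §5]). So $N=E\otimes U_1$, where $U_1$ has half the dimension of $U$ and is isotropic for all $b_Z$. No such subspace exists.

If $\mathfrak g$ is of type $A$, then $E=V+V^*$ with $V$ irreducible and $V\not\cong V^*$. So
$$N=V\otimes U_1+V^*\otimes U_2,\qquad \dim U_1+\dim U_2=2,\qquad b_Z(U_1,U_2)=0 .$$
Two lines cannot be orthogonal for all symmetric forms. Thus $N=V\otimes U$ or $N=V^*\otimes U$, and $N$ is $K$-invariant. ∎

**Remark 6.1.** Among the Hermitian cases, $L$ is transitive on the unit sphere of $\mathfrak a$ in n° 1 and n° 4 with factors of type $A$, in n° 6, in n° 7 with $n=2$, and in n° 9. The unit sphere bundles of the annihilator of $\mathcal D$ in these five cases are, up to covering, the five families of [3, Theorem 1.5]. This accounts for the appearance of the numbers $2,3,5,7,9$ in both classifications.

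### 6.2 Quaternionic contact structures

*Proof of Theorem 1.4.* A quaternionic contact structure is fat of corank three, so only n° 2, 3 and 4 can occur.

In n° 3, and in n° 2 with $\alpha$ long, $\mathfrak m$ is a sum of copies of $\mathbb C^2$ on which $\mathfrak a$ acts by (5.2), with $p=q$ in the second case. Rescaling the two coordinates of $\mathbb C^2$ turns the Hermitian forms in (5.2) into the traceless ones. The forms $\omega_Z$ then span the Kähler forms of a quaternionic Hermitian structure. So these distributions are quaternionic contact.

Consider one of the remaining cases. Suppose that it is quaternionic contact, and let $Z_1,Z_2,Z_3\in\mathfrak a$ correspond to $\theta_1,\theta_2,\theta_3$. Put $d=\dim\mathfrak m$. For $Z=\sum t_iZ_i$, the Pfaffian of $\omega_Z$ is proportional to $(\sum t_i^2)^{d/4}$. It is also proportional to $|Z|^{d/2}$, because a subgroup of $K$ acts on $\mathfrak a$ as $SO_3$. So the $Z_i$ are orthogonal and of equal length, and $Z_1+iZ_2$ is nilpotent.

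The form $\omega_{Z_1+iZ_2}$ must have the same rank as $I_1+iI_2$, namely $d/2$. A non-zero nilpotent element has rank one on $\mathbb C^2$ and rank three on $S^3\mathbb C^2$. This excludes all cases involving the short root of $G_2$.

There remains n° 4 with both roots long. Write $g=\langle\Gamma\cdot,\cdot\rangle$, so that $A_{Z_i}=\Gamma I_i$. Then
$$A_{Z_1}A_{Z_2}^{-1}A_{Z_3}=\Gamma$$
is definite. But $\mathfrak a=\{(c'Y,-c''Y):Y\in\mathfrak{su}_2\}$ for some constants $c',c''>0$. The left-hand side therefore acts on $\mathfrak m\cap\mathfrak g'$ and $\mathfrak m\cap\mathfrak g''$ by scalars of opposite signs, a contradiction. ∎

## References

1. J. F. Adams, *Vector fields on spheres*, Ann. of Math. **75** (1962), 603–632.
2. D. V. Alekseevsky, *Contact homogeneous spaces*, Funct. Anal. Appl. **24** (1990), 324–325.
3. D. V. Alekseevsky and A. F. Spiro, *Invariant CR structures on compact homogeneous manifolds*, Hokkaido Math. J. **32** (2003), 209–276; arXiv:math/9904054.
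4. L. Bérard-Bergery, *Sur certaines fibrations d'espaces homogènes riemanniens*, Compositio Math. **30** (1975), 43–61.
5. M. Berger, *Les variétés riemanniennes homogènes normales simplement connexes à courbure strictement positive*, Ann. Scuola Norm. Sup. Pisa **15** (1961), 179–246.
6. O. Biquard, *Métriques d'Einstein asymptotiquement symétriques*, Astérisque **265** (2000).
7. W. M. Boothby, *Homogeneous complex contact manifolds*, Proc. Sympos. Pure Math. **3** (1961), 144–154.
8. W. M. Boothby and H. C. Wang, *On contact manifolds*, Ann. of Math. **68** (1958), 721–734.
9. C. P. Boyer, K. Galicki and B. M. Mann, *The geometry and topology of 3-Sasakian manifolds*, J. Reine Angew. Math. **455** (1994), 183–220.
10. S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978, Chapter X.
11. D. Montgomery, *Simply connected homogeneous spaces*, Proc. Amer. Math. Soc. **1** (1950), 467–469.
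12. R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications*, Amer. Math. Soc., 2002.
13. R. S. Strichartz, *Sub-Riemannian geometry*, J. Differential Geom. **24** (1986), 221–263.
14. A. Weinstein, *Fat bundles and symplectic manifolds*, Adv. Math. **37** (1980), 239–250.
15. B. Wilking and W. Ziller, *Revisiting homogeneous spaces with positive curvature*, J. Reine Angew. Math. **738** (2018), 313–328; arXiv:1503.06256.
16. J. A. Wolf, *Complex homogeneous contact manifolds and quaternionic symmetric spaces*, J. Math. Mech. **14** (1965), 1033–1047.
17. W. Ziller, *Fatness revisited*, lecture notes, University of Pennsylvania.
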